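\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\uni}{\mathsf{uni}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\iso}{\mathsf{iso}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\sst}{\mathsf{ss}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uC}{\underline{C}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
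\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bD}{\mathbb D}
\newcommand{\sL}{\mathsf L}

\title[Jordan--Chevalley decomposition in arbitrary degree]{The Jordan--Chevalley decomposition for $G$-bundles of arbitrary degree on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fratila, Gunningham and Li proved a Jordan--Chevalley theorem for semistable $G$-bundles of degree $0$ on an elliptic curve $E$. We treat every degree $d$ in every characteristic $p$. Their theorem extends when $p$ does not divide the order of $d$ in $\pi_1(G_\ad)$. For $G_\ad$ simple it fails in all other degrees, unless every semistable bundle is stable.

With no hypothesis on $G$, $d$ or $p$, we partition the moduli stack into pieces computed from Levi subgroups and from unipotent cones of possibly disconnected reductive groups. We prove that these cones have finitely many orbits, also on supersingular curves, and deduce a Lusztig stratification of the whole of $\Bun_G(E)$.
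\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main results}

Let $E$ be an elliptic curve with origin $x_0$ over an algebraically closed field $k$ of characteristic $p\ge 0$. Let $G$ be a connected reductive group with maximal central torus $Z_G$. For $d\in\pi_1(G)$ we write $\uG_E^d$ for the stack of semistable $G$-bundles of degree $d$, and $G_E^d$ for the algebraic space of such bundles framed at $x_0$. Thus $\uG_E^d=G_E^d/G$.

Fratila, Gunningham and Li \cite{FGL} proved that points of $G_E^0$ have a Jordan--Chevalley decomposition, and they computed the resulting strata of $\uG_E^0$. This paper is about the other components.

Two invariants of $d$ will matter. One is the order $n(d)$ of its image in $\pi_1(G_\ad)$. We call $d$ \emph{tame} if $p\nmid n(d)$, and \emph{wild} otherwise. The other is the \emph{slope} $\nu(d)$, the image of $d$ in $\pi_1(G)\otimes\bQ=X_*(Z_G)\otimes\bQ$. It is \emph{$p$-integral} if it lies in $X_*(Z_G)\otimes\bZ_{(p)}$. This holds when $G$ is semisimple. It also holds when $d$ is tame, because $n(d)\nu(d)\in X_*(Z_G)$. If $p=0$, all degrees are tame and $\bZ_{(p)}=\bQ$.

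\subsubsection{The Jordan--Chevalley decomposition}

The stabilizer of $q\in G_E^d$ is the automorphism group of the underlying bundle. So if $C\subseteq\Stab_G(q)$ and $u$ is a framed $C$-bundle, we can form the framed $G$-bundle
\[
q\cdot u:=(u\times_E q)/C,
\]
the \emph{twist} of $q$ by $u$. When $q$ is induced from the centre of $C$, this is the product used in \cite{FGL}.

A $C$-bundle is \emph{unipotent} if all its associated vector bundles are iterated extensions of $\cO_E$. We denote the space of framed unipotent bundles by $C_E^\uni$ and put $\uC_E^\uni=C_E^\uni/C$. For a connected reductive group $H$, the part $H_E^{\uni,0}$ of degree $0$ is the unipotent cone of \cite{FGL}.

A \emph{Jordan datum} for $q\in G_E^d$ is a triple $(H,q_s,q_u)$ such that $q_s\in G_E^d$ has a closed orbit, $H=\Stab_G(q_s)^\circ_\red$ is reductive, $q_u\in H_E^{\uni,0}$, and $q=q_s\cdot q_u$.

\begin{theorem}\label{T:jordan}
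\begin{enumerate}
\item If $d$ is tame, every $q\in G_E^d$ has a unique Jordan datum.
\item Suppose that $G_\ad$ is simple and $d$ is wild. Then every $q\in G_E^d$ has a Jordan datum if and only if $G_\ad\cong\PGL_{n(d)}$, that is, if and only if all semistable bundles of degree $d$ are stable.
\end{enumerate}
\end{theorem}

The case $d=0$ is \cite[Theorem 1.1]{FGL}. The failure in (2) is not caused by our choice of product. In Example \ref{Ex:E6} an S-equivalence class has five points, while the unipotent cone of the corresponding group $H$ has six orbits.

To obtain a statement in wild degrees, one has to use the full stabilizer and allow the unipotent part to change the degree. Call a semistable $G$-bundle \emph{semisimple} if all its associated vector bundles are direct sums of stable bundles.

\begin{theorem}\label{T:general}
\begin{enumerate}
\item A point $q\in G_E^d$ can be written as $s\cdot u$, with $s$ semisimple of some degree and $u$ a unipotent $\Stab_G(s)$-bundle, if and only if $\nu(d)$ is $p$-integral. The pair $(s,u)$ is then unique.
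\item If $s$ is semisimple, then $C=\Stab_G(s)$ is smooth, $C^\circ$ is reductive, and twisting $s$ defines a closed embedding $\uC_E^\uni\hookrightarrow\Bun_G^\sst(E)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Over $\mathbb C$, Friedman and Morgan \cite[Theorem 4.5]{FM} classified the isomorphism classes of $G$-bundles of any degree by a Yang--Mills connection and a nilpotent element of its centralizer. See also \cite{BEG} for simply connected groups. Theorem \ref{T:jordan} determines how far this picture survives in characteristic $p$.

For semisimple $G$, Jakob and Yun \cite[\S6.2]{JY} observed that the Tannakian description in \cite{FGL} covers all degrees, and they decomposed the commutative Tannakian group that occurs. For such $G$, Theorem \ref{T:general}(1) follows at once from their description, and we claim no novelty for it.
\end{remark}

\subsubsection{The partition according to Levi subgroups}

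Our next result needs no hypothesis. It is phrased in terms of Levi subgroups and isolated elements, as in Lusztig's stratification of a reductive group \cite{Lus}.

For a Levi subgroup $L\subseteq G$, let $L_E^d$ be the space of framed semistable $L$-bundles that induce a point of $G_E^d$. Such a bundle $q$ is \emph{regular} if $H^\bullet(E,(\fg/\mathfrak l)_q)=0$. It is \emph{isolated} if it is not induced from a bundle for a proper Levi subgroup of $L$ that is regular relative to $L$. For a torus $S$, we write $S_E$ for the abelian variety of framed $S$-bundles of degree $0$.

\begin{theorem}\label{T:galois}
Let $G$, $d$ and $p$ be arbitrary.
\begin{enumerate}
\item There is a finite locally closed partition $\uG_E^d=\bigsqcup_{[L]}(\uG_E^d)_{[L]}$, indexed by conjugacy classes of Levi subgroups, such that induction gives equivalences
\[
(L_E^d)^\reg_\iso/N_G(L)\xrightarrow{\ \sim\ }(\uG_E^d)_{[L]}.
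\]
\item Put $\bar L=L/Z_L$. Then $(L_E^d)_\iso$ is a $(Z_L)_E$-torsor over a finite disjoint union of spaces $\bar L\times^C\mathcal K$. Here $C$ is the stabilizer of a semisimple $\bar L$-bundle, and $\mathcal K$ is open, closed and $C$-stable in $C_E^\uni$.
\item Suppose that $d$ is tame. Let $s\in G_E^d$ be semisimple and put $H=\Stab_G(s)^\circ$. Then twisting $s$ is a Galois covering from
\[
\{z\cdot u\in (Z_H)_E\cdot H_E^{\uni,0}\mid \Stab_G(s\cdot z)^\circ=H\}/H
\]
onto a connected component of a piece in (1). All components arise in this way.
\end{enumerate}
\end{theorem}

For $d=0$, part (3) is the Galois theorem of \cite{FGL}, stated one connected component at a time. The use of the \'etale locus of the induction map comes from \cite{Fra16,FGL}.

\subsubsection{Unipotent bundles}

By Theorem \ref{T:galois}, it remains to understand $C_E^\uni$. In wild degrees two new kinds of unipotent bundles appear. On an ordinary curve there are unipotent $C$-bundles that do not reduce to $C^\circ$. On a supersingular curve there are unipotent $C^\circ$-bundles of nonzero degree.

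\begin{theorem}\label{T:unipotent}
Let $C$ be a smooth affine algebraic group with $C^\circ$ reductive. For every $E$, the group $C$ has finitely many orbits on $C_E^\uni$. If $p>0$ and $E$ is ordinary, then $C_E^\uni$ is equivariantly isomorphic to the variety of all unipotent elements of $C$.
\end{theorem}

For connected $C$ the last assertion is in \cite{FGL}. The main case is that of a supersingular curve. There we degenerate the cone to the null cone of a representation, and eventually to an ordinary or exotic nilpotent cone. The argument proves finiteness but does not list the orbits.

\subsubsection{The Lusztig stratification}

\begin{corollary}\label{C:lusztig}
Let $G$, $d$, $p$ and $E$ be arbitrary.
\begin{enumerate}
\item Every S-equivalence class in $\uG_E^d$ consists of finitely many bundles.
\item The stack $\uG_E^d$ has a finite partition into smooth irreducible locally closed substacks $Y^\reg/N$. They are indexed by conjugacy classes of pairs $(L,\bar q)$, where $\bar q$ is an isolated $\bar L$-bundle in the image of $L_E^d$. Here $Y\cong(Z_L)_E$ is the fibre of $L_E^d$ over $\bar q$, and $N=\Stab_{N_G(L)}(\bar q)$.
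\item Combined with the Harder--Narasimhan stratification, these partitions give a locally finite partition of all of $\Bun_G(E)$ into smooth irreducible substacks.
\end{enumerate}
\end{corollary}

The corresponding stratification in \cite{FGL} is for $d=0$ and $E$ not supersingular.

\section{Preliminaries}

\subsection{Notation and generalities}

Images, centralizers and stabilizers are scheme-theoretic. Loci defined by conditions on $k$-points carry the reduced structure. We write $J$ for the Jacobian of $E$, and $V_q$ for the vector bundle associated with a bundle $q$ and a representation $V$. A cocharacter $\lambda$ \emph{contracts} a homomorphism $u$ if $\lambda(t)u\lambda(t)^{-1}$ tends to the trivial homomorphism as $t\to0$.

We use the following standard facts.

\begin{enumerate}
\item[(F1)] A stable vector bundle on $E$ has coprime rank $r$ and degree. The stable bundles of given rank and degree form one orbit under $J(k)$, with stabilizer $J[r](k)$. A semistable bundle of degree $0$ is a finite sum $\bigoplus_{\cL\in J(k)}\cL\otimes\cU_\cL$ with $\cU_\cL$ unipotent \cite{Ati}. It has no cohomology if and only if its \emph{unipotent summand} $\cU_\cO$ is zero.
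\item[(F2)] A $G$-bundle $q$ is semistable if and only if $\fg_q$ is. If so, and if $Z_G$ acts on $V$ by a character $\chi$, then $V_q$ is semistable of slope $\langle\chi,\nu(\deg q)\rangle$; see \cite[Theorem 2.1]{Sun} and \cite[Theorem 3.23]{RR}. In particular, tensor products of semistable vector bundles are semistable.
\item[(F3)] In a family of semistable vector bundles, the locus with prescribed Jordan--H\"older factors is closed.
\item[(F4)] The stack $\uG_E^d$ is nonempty, smooth, irreducible and of finite type, and its stable locus is open.
\item[(F5)] If a linearly reductive group scheme acts on $G$, its fixed subgroup is smooth with reductive identity component \cite[A.8.10, A.8.12]{CGP}.
\item[(F6)] An \'etale map of algebraic spaces locally of finite type over $k$ that is injective on $k$-points is an open embedding. Indeed, its diagonal is a surjective open embedding, so the map is an \'etale monomorphism.
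\end{enumerate}

\subsection{Stable and unipotent bundles}

\begin{lemma}\label{L:end}
Let $\cV$ be a stable bundle of rank $r$. Then $\End\cV$ contains every $\cL\in J[r](k)$. It is a direct sum of line bundles if and only if $p\nmid r$.
\end{lemma}

\begin{proof}
The first claim follows from (F1). The bundle $\End\cV$ is semistable of degree $0$ and rank $r^2$. If $p\nmid r$, it contains $r^2$ distinct line bundles of degree $0$, so it is their sum. Suppose $p\mid r$. The maps $\cO\to\End\cV$ and $\End\cV\to\cO$ are the multiples of the unit and of the trace, whose composite is zero. So $\cO$ is a subbundle but not a summand.
\end{proof}

\begin{lemma}\label{L:faithful}
Let $C$ be as in Theorem \ref{T:unipotent}, let $V$ be a faithful representation, and let $y$ be a $C$-bundle. If $V_y$ is semistable of degree $0$ (respectively unipotent), then so is $W_y$ for every representation $W$.
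\end{lemma}

\begin{proof}
Let $Z$ be the maximal central torus of $C$. The restriction $X^*(C)_\bQ\to X^*(Z)_\bQ$ is injective. Hence there is $\nu\in X_*(Z)_\bQ$ with $\deg W_y=\langle\det W|_Z,\nu\rangle$ for all $W$. The $Z$-weight spaces of $V$ give summands of $V_y$, which have degree $0$, and their weights span $X^*(Z)$. So $\nu=0$, and all associated bundles have degree $0$.

Every $W$ is a subquotient of a sum of tensor products of $V$ and $V^*$. Both properties in the statement pass to duals, tensor products, and subbundles and quotients of degree $0$.
\end{proof}

Let $\Omega_C\subseteq\Bun_C(E)$ be the open substack on which $V_y$ is semistable of degree $0$. By Lemma \ref{L:faithful} and (F3), $\uC_E^\uni$ is closed in $\Omega_C$.

\section{The Tannakian approach in arbitrary degree}

\subsection{The Tannakian group}

Let $\mathscr V$ be the category of $\bQ$-graded vector bundles $\bigoplus_\mu\cV_\mu$ with $\cV_\mu$ semistable of slope $\mu$, and with graded morphisms. By (F2) it is a Tannakian category, neutralized by the fibre at $x_0$. Let $\Pi$ be its group. The grading gives a central homomorphism $\bD\to\Pi$, where $\bD$ is the protorus with character group $\bQ$.

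\begin{lemma}\label{L:tannaka}
Framed semistable $G$-bundles correspond bijectively to homomorphisms $q\colon\Pi\to G$ with $q(\bD)\subseteq Z_G$. Changing the framing corresponds to conjugation, and $\Stab_G(q)$ is the centralizer of $q$. The twist of $q$ by a homomorphism $u\colon\Pi\to\Stab_G(q)$ is the pointwise product.
\end{lemma}

\begin{proof}
A $G$-bundle is an exact tensor functor from representations of $G$ to vector bundles \cite{Nor}. If it is semistable, (F2) lifts this functor to $\mathscr V$, with the grading defined by the slope. The framing then gives a homomorphism of the stated form. Conversely, if $q(\bD)\subseteq Z_G$, then $\fg_q$ is semistable, and the grading is the one just described.

The description of the stabilizer holds on points with values in any $k$-algebra, since $\Hom$ between vector bundles commutes with flat base change. Finally, let $A$ be the image of $q$ and $C$ its centralizer. The twist is induced from a $C\times A$-bundle along the multiplication $C\times A\to G$, which gives the last claim.
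\end{proof}

We use the same letter for a bundle and its homomorphism. Let $\Pi'$ be the quotient of $\Pi$ attached to the subcategory $\mathscr V'$ of objects with slopes in $\bZ_{(p)}$. By (F2), $q\in G_E^d$ factors through $\Pi'$ if and only if $\nu(d)$ is $p$-integral. Let $U$ be the quotient attached to unipotent vector bundles.

\begin{proposition}\label{P:product}
The direct sums of stable bundles of rank prime to $p$ form a Tannakian subcategory of $\mathscr V'$. Its group $\Sigma$ is linearly reductive, and $\Pi'\cong\Sigma\times U$. A semistable $G$-bundle is semisimple if and only if it factors through $\Sigma$.
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the tensor product of two stable bundles of rank prime to $p$. By Lemma \ref{L:end}, $\End\mathcal X$ is a sum of line bundles, so $\Pi$ has diagonalizable image in $\PGL(\mathcal X_{x_0})$. Its image in $\GL(\mathcal X_{x_0})$ is therefore linearly reductive, and $\mathcal X$ is a sum of stable bundles. Their slope lies in $\bZ_{(p)}$, so their ranks are prime to $p$. The subcategory is thus Tannakian, and it is semisimple.

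Let $\mathcal X$ now be semistable of slope $\mu\in\bZ_{(p)}$, and let $\cV$ be stable of slope $\mu$. The rank of $\cV$ is invertible in $k$, so $\mathcal X$ is a summand of
\[
\cV\otimes(\cV^*\otimes\mathcal X)=\bigoplus_\cL(\cV\otimes\cL)\otimes\cU_\cL.
\]
Hence $\Pi'\to\Sigma\times U$ is a closed embedding. Both projections are surjective. A linearly reductive group and a unipotent group have no nontrivial common quotient, so the embedding is an isomorphism by Goursat's lemma.

A bundle that factors through $\Sigma$ is semisimple. Conversely, let $s$ be semisimple and let $\cV$ be a stable summand of some $V_s$. Then $\End\cV$ is a summand of $(\End V)_s$, hence a sum of line bundles. By Lemma \ref{L:end}, the rank of $\cV$ is prime to $p$.
\end{proof}

\subsection{Reduction to stable bundles}

A semistable bundle $q$ is stable if and only if $q(\Pi)$ lies in no proper parabolic subgroup. Indeed, if $q(\Pi)\subseteq P$, then $\mathfrak p_q$ has degree $0$. Conversely, suppose $q$ has a reduction to $P$ whose adjoint bundle has degree $0$, with $P$ maximal. Write $P$ as the stabilizer of a line in a representation $V$ on which $Z_G$ acts by a character. The reduction gives a line subbundle of $V_q$ of the same slope as $V_q$, and $\Pi$ preserves its fibre.

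The next lemma is essentially due to Fratila \cite{Fra16,Fra21}. We include a short proof. We denote the fundamental weights by $\omega_\alpha$, and regard $\langle\omega_\alpha,d\rangle$ as an element of $\bQ/\bZ$ via $\pi_1(G_\ad)$.

\begin{lemma}\label{L:stable}
Let $q\in G_E^d$, and let $P$ be minimal among the parabolic subgroups containing $q(\Pi)$. Let $L$ be a Levi factor of $P$, and let $q_L\colon\Pi\to L$ be the projection of $q$.
\begin{enumerate}
\item The bundle $q_L$ lies in $\overline{Gq}$ and is stable as an $L$-bundle. The torus $Z_L$ is a maximal torus of $\Stab_G(q_L)$.
\item We have $L_\ad=\prod_i\PGL_{r_i}$, and $q_L$ induces the projectivizations of stable bundles $\cV_i$ of ranks $r_i$.
\item The simple roots of $L$ are the $\alpha$ with $\langle\omega_\alpha,d\rangle\ne0$, and $\operatorname{lcm}(r_i)=n(d)$.
\item Up to conjugation and twisting by $(Z_L)_E$, there are finitely many possibilities for $q_L$.
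\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $q_L=\lim_{t\to0}\lambda(t)q$ for a cocharacter $\lambda$ defining $(P,L)$. Stability follows from the minimality of $P$. A larger torus in the stabilizer would put $q_L(\Pi)$ in a proper Levi subgroup of $L$.

(2) We claim that if a stable $G$-bundle of degree $d$ exists, then all $\langle\omega_\alpha,d\rangle$ are nonzero. We may assume that $G$ is adjoint. If $\langle\omega_\alpha,d\rangle=0$, then $d$ lifts to a degree of slope $0$ for the maximal Levi subgroup $M$ omitting $\alpha$. Take a semistable $M$-bundle of this degree. After a general twist by $(Z_M)_E$ it is regular, so induction is \'etale at it. The non-stable bundles then contain a nonempty open substack of $\uG_E^d$, contradicting (F4).

Apply the claim to $L$. Every simple type other than $A$ has a fundamental weight in the root lattice, so only type $A$ occurs. For $\PGL_r$ the claim says that the degree is prime to $r$. Projective bundles on $E$ come from vector bundles, and (2) follows.

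(3) In $G_\ad$, the degree of $q_L$ is represented by a coweight $\eta$ of slope $0$. So $\eta=\sum c_\alpha\alpha^\vee$, summed over the simple roots of $L$, with $c_\alpha=\langle\omega_\alpha,\eta\rangle\in\bQ$. The order of $\eta$, both in $\pi_1(G_\ad)$ and in $\pi_1(L_\ad)$, is the least common denominator of the $c_\alpha$. By the claim in (2), no $c_\alpha$ is an integer.

(4) By (F1), there are finitely many stable $L_\ad$-bundles. Two lifts to $L$ of the same slope differ by an element of $\Hom(X^*(Z(L)),J(k))$. In this group $(Z_L)_E(k)$ has finite index.
\end{proof}

For any Levi subgroup $L$, all bundles in $L_E^d$ have the same degree $d_L$. Indeed, they have the same slope, and the kernel of $\pi_1(L)\to\pi_1(G)$ is torsion-free. By Lemma \ref{L:tannaka}, $L_E^d$ consists of all framed semistable bundles of degree $d_L$, unless it is empty. The computation in (3) shows that $n(d_L)=n(d)$.

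\section{The Jordan--Chevalley theorem}

\subsection{Proof of Theorem \ref{T:general}}

(1) If $\nu(d)$ is $p$-integral, then $q$ factors through $\Sigma\times U$, and we take $s=q|_\Sigma$ and $u=q|_U$. Conversely, if $q=s\cdot u$ as in the statement, then $s$ factors through $\Sigma$ and $u$ through $U$. So $q$ factors through $\Pi'$, and $s$ and $u$ are its two restrictions.

(2) The assertions about $C$ follow from (F5). Twisting $s$ gives a map of smooth stacks $\tau\colon\Omega_C\to\Bun_G^\sst(E)$. Decompose $\fg=\bigoplus_{\cL\in J(k)}\fg_\cL$ under $s(\Pi)$, so that $\fg_\cO=\operatorname{Lie}C$. The cone of the map on tangent complexes at $y$ is computed by the cohomology of
\[
\bigoplus_{\cL\ne\cO}\cL\otimes(\fg_\cL)_y.
\]
This vanishes when $y$ is unipotent. So $\tau$ is \'etale on an open substack $\Omega'\supseteq\uC_E^\uni$.

Choose a faithful representation $V$ of $G$. Let $X\subseteq\Bun_G^\sst(E)$ be the reduced closed substack of those $q$ that have the slope of $s$ and for which $V_q$ has the same Jordan--H\"older factors as $V_s$. Write $V=\bigoplus_iV_i\otimes W_i$ as a $\Sigma\times C$-module, where the $V_i$ are simple and correspond to stable bundles $\cV_i$. Then
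\[
V_{s\cdot y}=\bigoplus_i\cV_i\otimes(W_i)_y.
\]
In particular $\tau(\uC_E^\uni)\subseteq X$.

Suppose that $\tau(y)\in X$ and that $\cL$ is a Jordan--H\"older factor of $(W_i)_y$. Then $\cV_i\otimes\cL$ is one of the $\cV_j$, and by (F1) this leaves finitely many choices for $\cL$. By (F3), $\uC_E^\uni$ is therefore open in $\tau^{-1}(X)\cap\Omega'$. The latter is \'etale over $X$, hence reduced, so $\uC_E^\uni\to X$ is \'etale.

After pulling back to framed bundles, this is a map out of $G\times^CC_E^\uni$. It is injective on $k$-points by the uniqueness in (1), so it is an open embedding by (F6). Finally, the semisimple part of any $k$-point of $X$ lies in $X$, and the same argument applies to it. So $X$ is a disjoint union of open substacks of this kind, and each of them is closed. \qed

\medskip
The trivial bundle is a closed point of $\uC_E^\uni$. Hence semisimple bundles have closed orbits.

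\subsection{Tame degrees}\label{SS:tame}

Let $q=s\cdot u$ be as in Theorem \ref{T:general}, and take $P$ as in Lemma \ref{L:stable}. The subgroup $s(\Pi)\subseteq P$ is linearly reductive, so it lies in a Levi factor $L$ of $P$. A cocharacter $\lambda$ defining $(P,L)$ then lies in $C^\circ$, and
\begin{equation}\label{E:limit}
q_L=s\cdot u_L,\qquad u_L=\lim_{t\to0}\lambda(t)u\lambda(t)^{-1}.
\end{equation}
In particular, $u$ and $u_L$ lie in the same connected component of $C_E^\uni$. So far we have not used tameness.

\begin{proof}[Proof of Theorem \ref{T:jordan}(1)]
If $d$ is tame, all the $r_i$ of Lemma \ref{L:stable} are prime to $p$. By Lemma \ref{L:end}, $U$ acts trivially on the fibre of each $\End\cV_i$. So $u_L$ takes values in $Z(L)$. This group is of multiplicative type and $U$ is unipotent, so $u_L$ is trivial.

Thus $\lambda$ contracts $u$. It follows that $u$ takes values in $H=C^\circ$ and has degree $0$, and that $s\in\overline{Gq}\subseteq G_E^d$. Hence $(H,s,u)$ is a Jordan datum.

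Since $s\in\overline{Gq}$, every point of $G_E^d$ with a closed orbit is semisimple. Uniqueness now follows from Theorem \ref{T:general}(1).
\end{proof}

Applied to a connected reductive group $H$ in degree $0$, the proof shows that every element of $H_E^{\uni,0}$ is contracted by a cocharacter of $H$. In particular, $H_E^{\uni,0}$ is connected.

\subsection{The regular locus}

Let $q\in G_E^d$, with $d$ arbitrary. The induced $G_\ad$-bundle has slope $0$, so it defines an action of $\Sigma\times U$ on $G$. Put
\[
H(q)=(G^\Sigma)^\circ.
\]
By (F5) this is a reductive group, and it contains $\Stab_G(q)^\circ$. Its Lie algebra is the fibre of the unipotent summand of $\fg_q$. Let $S(q)$ be the maximal torus of $Z(H(q))\cap\Stab_G(q)$, and put $L(q)=C_G(S(q))$.

\begin{lemma}\label{L:levi}
For a Levi subgroup $M\subseteq G$, the following are equivalent:
\begin{enumerate}
\item $M$ contains $q(\Pi)$, and $q$ is regular as an $M$-bundle;
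\item $M$ contains $q(\Pi)$ and $H(q)$;
\item $M\supseteq L(q)$.
\end{enumerate}
Moreover, $Z_{L(q)}=S(q)$.
\end{lemma}

\begin{proof}
Suppose $q(\Pi)\subseteq M$. By (F1), $q$ is regular if and only if $\mathfrak m^\Sigma=\fg^\Sigma$. Since $M^\Sigma$ and $G^\Sigma$ are smooth, this means that $H(q)\subseteq M$.

Condition (2) says that $Z_M$ centralizes $q$ and $H(q)$. A torus with this property lies in $\Stab_G(q)^\circ\subseteq H(q)$, hence in $S(q)$. This gives (2)$\Rightarrow$(3) and the last assertion. The implication (3)$\Rightarrow$(2) is clear.
\end{proof}

Regularity is transitive along chains of Levi subgroups. Hence
\begin{equation}\label{E:canonical}
L(q)=L\iff q\in(L_E^d)^\reg_\iso.
\end{equation}

\subsection{Wild degrees: proof of Theorem \ref{T:jordan}(2)}

By Lemma \ref{L:stable}, all semistable bundles of degree $d$ are stable exactly when $G_\ad\cong\PGL_{n(d)}$. In that case every stabilizer is finite modulo $Z_G$, by (F1). So all orbits are closed, and $(Z_G,q,1)$ is a Jordan datum.

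Assume that we are not in this case. Then there are a proper standard parabolic subgroup $P$ with Levi factor $L$, a stable bundle $Q\in L_E^d$, and a factor $\PGL_r$ of $L_\ad$ with $p\mid r$. The Dynkin diagram is connected, so some simple root $\alpha$ outside $L$ is adjacent to a simple root $\gamma$ of this factor. Let $\beta=\alpha|_{Z_L}$, and let $\fg_\beta$ be the corresponding weight space.

\smallskip\noindent
\emph{Step 1: $U$ acts nontrivially on $\fg_\beta$ through $Q$.}
We may assume for this step that $G$ is adjoint. Let $K$ be the kernel of the action of $L$ on $\fg_\beta$, and let $L_1\subseteq L$ be the simple factor of type $A_{r-1}$. Since $[e_\gamma,e_\alpha]=\pm e_{\alpha+\gamma}$, we have $e_\gamma\notin\operatorname{Lie}K$. In type $A$, the Lie algebra of a noncentral normal subgroup scheme contains all root vectors. So $K\cap L_1$ is central in $L_1$.

The commutator with any point of $K$ is then a homomorphism $L_1\to Z(L_1)$, and so is trivial. Hence $K$ has trivial image in $\PGL_r$. The image of $U$ in $\PGL_r$ is nontrivial by Lemma \ref{L:end}, so $U$ does not map into $K$.

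\smallskip\noindent
\emph{Step 2: construction of $q$.}
Let $M\supset L$ be the standard Levi subgroup obtained by adding $\alpha$. Then $P_M=P\cap M$ is a maximal parabolic subgroup of $M$, and it has $L\ltimes\fg_\beta$ as a quotient.

Twisting $Q$ by $z\in(Z_L)_E$ tensors $(\fg_\beta)_Q$ by the line bundle $\beta(z)$. By Step 1, we may therefore assume that $(\fg_\beta)_Q$ has an indecomposable unipotent summand of rank at least $2$. After a further general twist by $(Z_M)_E$, we may also assume that $Q$ is regular as an $M$-bundle. The cup product
\begin{equation}\label{E:cup}
H^1(E,\cO)\otimes H^0(E,(\fg_\beta)_Q)\longrightarrow H^1(E,(\fg_\beta)_Q)
\end{equation}
vanishes on that summand, by Serre duality. So it is not surjective. Choose $\xi$ outside its image.

The class $\xi$ defines an $L\ltimes\fg_\beta$-bundle over $Q$. It lifts to a $P_M$-bundle, because coherent $H^2$ vanishes on $E$. The associated vector bundles of this lift are iterated extensions of those of $Q$. As in Lemma \ref{L:tannaka}, we obtain a homomorphism $q\colon\Pi\to P_M$ over $Q$. It lies in $G_E^d$ and is regular as an $M$-bundle.

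\smallskip\noindent
\emph{Step 3: $q$ has no Jordan datum.}
Suppose that $(H,q_0,y)$ is one. Choose a cocharacter $\lambda$ of $H$ that contracts $y$, and a maximal torus $S'\subseteq H$ containing it. The orbit of $q_0$ is closed. By Lemma \ref{L:stable}(1) and the conjugacy of maximal tori, $q_0$ is a stable bundle for $L'=C_G(S')$.

Since $y$ is trivial on $\Sigma$, Lemma \ref{L:levi} gives
\[
H\subseteq H(q_0)=H(q)\subseteq M.
\]
So $y$ and $q_0=qy^{-1}$ take values in $M$. Thus $Z_M$ is a central torus of $H$, whence $Z_M\subseteq S'$ and $L'\subseteq M$. Replace $\lambda$ by a nearby generic cocharacter of $S'$. It defines a parabolic subgroup $P'\subseteq M$, with Levi factor $L'$, whose unipotent radical contains $y(\Pi)$.

Both $P_M$ and $P'$ are minimal among the parabolic subgroups of $M$ that contain $q(\Pi)$, since $Q$ and $q_0$ are stable. The parabolic subgroups $(P_M\cap P')R_uP_M$ and $(P_M\cap P')R_uP'$ therefore equal $P_M$ and $P'$. Hence $P_M$ and $P'$ have a common Levi factor \cite[\S4]{BT}. As $P_M$ is maximal in $M$, they are equal or opposite.

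If they are opposite, $q$ takes values in a Levi factor of $P_M$, and $\xi=0$. If they are equal, we may conjugate by $R_uP_M$ to arrange that $L'=L$; this changes neither $Q$ nor $\xi$. Then $q_0=Q$, and the class $\xi\in H^1(\Pi,\fg_\beta)$ is represented by the image of $y$ in $\fg_\beta$. Since $y$ commutes with $Q$, this cocycle takes values in $\fg_\beta^\Pi=H^0(E,(\fg_\beta)_Q)$. In both cases $\xi$ lies in the image of \eqref{E:cup}, a contradiction. \qed

\subsection{Proof of Theorem \ref{T:galois}}

(1) Let $(G_E^d)_{[L]}$ be the set of $q$ such that $L(q)$ is conjugate to $L$. By the definition of regularity, the map
\[
\pi\colon G\times^{N_G(L)}(L_E^d)^\reg\longrightarrow G_E^d
\]
is \'etale. For the same reason the non-isolated locus of $L_E^d$ is a union of images of \'etale maps, so the isolated locus is closed.

If $q\in(L_E^d)^\reg$, then $L(q)\subseteq L$. Together with \eqref{E:canonical}, this shows that $(G_E^d)_{[L]}$ lies in the image of $\pi$, and that its preimage is the closed subset $G\times^{N_G(L)}(L_E^d)^\reg_\iso$. As $\pi$ is open, $(G_E^d)_{[L]}$ is closed in the open image of $\pi$.

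The base change of $\pi$ to $(G_E^d)_{[L]}$ is \'etale, and in particular has reduced source. It is bijective on $k$-points, by \eqref{E:canonical} and the identity $L(gq)=gL(q)g^{-1}$. By (F6) it is an isomorphism.

\smallskip
(2) Since $Z_L$ is a central torus, induction $\Bun_L(E)\to\Bun_{\bar L}(E)$ is smooth and surjective, and two lifts of a bundle differ by a unique $Z_L$-bundle. So $L_E^d$, if nonempty, is a $(Z_L)_E$-torsor over one component of the space of framed semistable $\bar L$-bundles. A bundle is isolated if and only if its image is, since the Levi subgroups of $L$ and $\bar L$ correspond. We may therefore assume that $L=G$ is semisimple.

By Theorem \ref{T:general}, it is enough to prove two things: the isolated locus is open and closed in each cone $\uC_E^\uni$, and it meets only finitely many cones.

For $q=s\cdot u$ we have $H(q)=C^\circ$. The torus $S(q)$ is the largest subtorus of $Z_{C^\circ}$ fixed by the image of $u$ in $\pi_0(C)$. The finite \'etale cover of $E$ induced by $u$ is locally constant in families. So the condition $S(q)=1$, which says that $q$ is isolated, is open and closed.

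Now let $q$ be isolated. By \eqref{E:limit}, $q_L$ is isolated and has the same semisimple part; here $L$ is as in \S\ref{SS:tame}. The weights $\beta$ of $Z_L$ on $\operatorname{Lie}H(q_L)$ span $X^*(Z_L)_\bQ$, since otherwise a nontrivial subtorus of $Z_L$ would lie in $S(q_L)$. By Lemma \ref{L:stable}(4), we may write $q_L=Q\cdot z$ with $Q$ in a finite list and $z\in(Z_L)_E$. For each of the above $\beta$, the line bundle $\beta(z)^{-1}$ is a Jordan--H\"older factor of $(\fg_\beta)_Q$. This leaves finitely many choices for $z$.

\smallskip
(3) Put $L=L(s)$, so that $Z_L=Z_H$, and put $\bar H=H/Z_H$. Let $\bar s$ be the induced $\bar L$-bundle, $\bar C$ its stabilizer in $\bar L$, and $N$ its stabilizer in $N_G(L)$. The group $N\cap L$ is the preimage of $\bar C$. It is smooth, with Lie algebra $\mathfrak l^\Sigma=\operatorname{Lie}H$. Thus $N$ is smooth, $N^\circ=H$ and $\bar C^\circ=\bar H$.

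The degree of $\bar s$ is tame. By Theorems \ref{T:jordan}(1) and \ref{T:general}(2), the connected component of $\bar s$ in the stack of isolated $\bar L$-bundles is $\bar H_E^{\uni,0}/\bar C$. Let $\mathcal T\subseteq L_E^d$ be the preimage of $\bar s\cdot\bar H_E^{\uni,0}$. An element of $N_G(L)$ preserves $L\cdot\mathcal T$ if it lies in $LN$, and otherwise moves it to a disjoint set. By (1) and (2), $\mathcal T^\reg/N$ is open and closed in $(\uG_E^d)_{[L]}$.

By Theorem \ref{T:jordan}(1) for $H$, the preimage of $\bar H_E^{\uni,0}$ in $H_E^0$ is $(Z_H)_E\cdot H_E^{\uni,0}$. Twisting $s$ maps it to $\mathcal T$. This is a morphism of $(Z_H)_E$-torsors over $\bar H_E^{\uni,0}$, hence an isomorphism.

By Lemma \ref{L:levi}, $s\cdot z\cdot u$ is regular if and only if $\Stab_G(s\cdot z)^\circ=H$. This is a nonempty open condition on $z$ alone, so $\mathcal T^\reg$ is connected. The required covering is $\mathcal T^\reg/H\to\mathcal T^\reg/N$, with group $N/H$. Every $q$ lies in the component attached to its own semisimple part, so all components arise. \qed

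\section{Unipotent bundles}

\subsection{Homomorphisms from a finite group scheme}

The Fourier--Mukai transform identifies unipotent vector bundles with modules of finite length over $\widehat\cO_{J,0}=k[[x]]$, and the tensor product with convolution; see \cite{Oda} and \cite[\S5]{FGL}. So $U$ is the Cartier dual of the formal group of $J$.

If $p=0$, then $U=\mathbb G_a$, and the points of $C_E^\uni$ are the nilpotent elements of $\operatorname{Lie}C$. Theorem \ref{T:unipotent} is then classical. From now on we assume that $p>0$.

We have $U=\varprojlim U_m$, where $U_m$ is the kernel of the isogeny $f\colon E_m\to E$ dual to the $m$-th Frobenius of $J$. The group algebra of $U_m$ is $k[x]/(x^{p^m})$. If $E$ is ordinary, then $U_m\cong\bZ/p^m$. If $E$ is supersingular, then $U_m$ is infinitesimal.

\begin{proposition}\label{P:hom}
Let $C$ be as in Theorem \ref{T:unipotent}, with a faithful representation $V$ of dimension less than $p^m$. Then $C_E^\uni$ is equivariantly isomorphic to the affine variety $\Hom(U_m,C)_\red$.
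\end{proposition}

\begin{proof}
Inducing the $U_m$-torsor $f$ gives a morphism $\Hom(U_m,C)_\red\to C_E^\uni$. We construct its inverse. Let $y$ be a framed family of unipotent bundles over a reduced base $T$ of finite type. By the bound on $\dim V$, the bundle $f^*V_y$ is trivial on each fibre. By Grauert's theorem it is pulled back from $T$, and the framing trivializes it.

The reduction to $C$ is then a map from $E_m\times T$ to $\GL(V)/C$, which is affine \cite{Ric}. This map factors through $T$, so the framing trivializes $f^*y$. The descent datum for $f$ is a map $U_m\times E_m\times T\to C$. It factors through $U_m\times T$ and is a family of homomorphisms.
\end{proof}

If $E$ is ordinary, this identifies $C_E^\uni$ with the unipotent variety of $C$. That variety has finitely many orbits by Spaltenstein's extension of Lusztig's theorem to disconnected groups \cite[I.4.1]{Spa}. Only the supersingular case of Theorem \ref{T:unipotent} remains.

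\subsection{Null cones}

Let $F$ be a connected reductive group with maximal torus $S$. Call an affine $F$-scheme of finite type \emph{local} if it has a unique closed orbit. Equivalently, its invariant functions are constant modulo nilpotents.

By Noetherian induction, an $F$-variety has finitely many orbits if each of its irreducible closed $F$-stable subvarieties has a dense orbit. We will check this criterion by degeneration.

\begin{lemma}\label{L:cone}
Let $Y$ be an irreducible local $F$-variety, and let $Y'\subseteq Y$ be a nonempty closed $F$-stable subscheme. Then the normal cone $\mathfrak C$ of $Y'$ in $Y$ is local. If $\mathfrak C$ has finitely many orbits, then $Y$ has a dense orbit.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $Y'$. The ring of $\mathfrak C$ is a graded quotient of $\bigoplus I^n$. By geometric reductivity, every homogeneous invariant on $\mathfrak C$ has a power that lifts to an invariant in some $I^n$. Such an invariant is constant, and is zero if $n>0$. So $\mathfrak C$ is local.

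The deformation to the normal cone is an irreducible $F$-variety over $\mathbb A^1$. It is $Y\times\mathbb G_m$ away from $0$, and its special fibre $\mathfrak C$ has dimension $\dim Y$. If $\mathfrak C$ has finitely many orbits, one of them has dimension $\dim Y$. Orbit dimension is lower semicontinuous, so $Y$ also has an orbit of this dimension.
\end{proof}

For a representation $V$ of $F$, let $\cN(V)$ be the \emph{null cone}, the set of vectors whose orbit closure contains $0$. Call $V$ \emph{visible} if $\cN(V)$ has finitely many orbits. We need four properties.

\begin{enumerate}
\item[(V1)] Subquotients of visible representations are visible. For quotients, note that null vectors lift to null vectors, by the Hilbert--Mumford criterion.
\item[(V2)] Visibility is unchanged if one direct summand is replaced by a Frobenius twist, since Frobenius is an equivariant homeomorphism.
\item[(V3)] If the semisimplification of $V$ is visible, so is $V$.
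\item[(V4)] The adjoint representation $\mathfrak f$ is visible in every characteristic; see \cite{HS} and \cite[\S2.8]{Jan}.
\end{enumerate}

To prove (V3), let $V'\subseteq V$ be a submodule such that $V'\oplus V/V'$ is visible. Let $Y\subseteq\cN(V)$ be irreducible, closed and $F$-stable. The normal cone of $Y\cap V'$ in $Y$ is closed in $V'\oplus V/V'$ and contains $0$. It is local, so it lies in the null cone. By Lemma \ref{L:cone}, $Y$ has a dense orbit. So $V$ is visible, and (V3) follows by iteration.

For an open ray $R\subset X^*(S)_\bQ$, let $V_R$ be the sum of the weight spaces of $V$ whose weights lie on $R$.

\begin{proposition}\label{P:visible}
Suppose that $\dim V_R=\dim\mathfrak f_R$ for every open ray $R$. If $p\neq2$, suppose also that the nonzero weights of $V$ are roots. Then $V$ is visible.
\end{proposition}

\begin{proof}
By (V3), we may assume that $V$ is semisimple, and we may discard its trivial summands. The highest weight $\lambda$ of any other summand $\sL(\lambda)$ is a positive multiple of a dominant root $\theta$ of one simple factor of $F$. So we may assume that $F$ is simple and simply connected.

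We claim that $\sL(\lambda)$ and $\sL(\theta)$ agree up to Frobenius twists. This is a hypothesis if $p\ne2$. If $p=2$, write $\lambda=a\varpi$, where $\varpi\in\{\theta,\theta/2\}$ is the primitive weight on the ray. This weight is $2$-restricted. By Steinberg's theorem, $\sL(\lambda)$ is the tensor product of the twists $\sL(\varpi)^{(i)}$, taken over the binary digits $2^i$ of $a$. Suppose there are at least two digits, and let $2^i$ be the lowest. Since $-\varpi$ is a weight of $\sL(\varpi)$, the weight $(a-2^{i+1})\varpi$ occurs in $\sL(\lambda)$. It is a second weight on the ray of $\lambda$, which is impossible. This proves the claim.

By (V2), we may now assume that $V$ is a sum of modules $\sL(\theta)$, each occurring at most once. Let $\theta_l$ and $\theta_s$ be the long and short dominant roots. If there are two root lengths, the nonzero weights of $\sL(\theta_s)$ are short roots. So $\sL(\theta_l)$ always occurs. If $V=\sL(\theta_l)$, we conclude by (V4) and (V1).

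Otherwise $V=\sL(\theta_l)\oplus\sL(\theta_s)$, and no short root is a weight of $\sL(\theta_l)$. Let $e\in\{2,3\}$ be the ratio of the squared root lengths. Choose a long root $\alpha$ and a short root $\gamma$ with $\langle\alpha,\gamma^\vee\rangle=e$. A nonzero vector $v\in\sL(\theta_l)$ of weight $\alpha$ is killed by $e_\gamma$ and by $e_{-\gamma}$, since $\alpha-\gamma$ is short. Hence $ev=0$, so $p=e$. Three cases remain.

\emph{Types $B_n$ and $C_n$, $p=2$.} The special isogeny is bijective, so we may assume that $F=\operatorname{Sp}(V_0)$. Up to twists, $V$ is a subquotient of $V_0\oplus\Lambda^2V_0$. Identify $\mathfrak f$ with the symmetric tensors and $\Lambda^2V_0$ with the alternating tensors. As in \cite{Kat}, the map $(v,a)\mapsto v\otimes v+a$ is an equivariant bijective morphism from $V_0\oplus\Lambda^2V_0$ to $\mathfrak f$. It sends null vectors to null vectors, so (V4) applies.

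\emph{Type $F_4$, $p=2$.} Here $V=\mathfrak f_s\oplus\mathfrak f/\mathfrak f_s$, where $\mathfrak f_s$ is the ideal generated by the short root spaces. Its null cone is the exotic nilcone of $F_4$, which has finitely many orbits by a theorem of Antor \cite{Ant}.

\emph{Type $G_2$, $p=3$.} Each summand has dimension $7$ and carries an invariant quadratic form. Its null cone is the $F$-saturation of the span of the positive weight spaces, so it is irreducible of dimension at most $6$. It therefore equals the $6$-dimensional cone of highest weight vectors. By the Bruhat decomposition, a pair of nonzero such vectors is conjugate to a pair of weight vectors. Their weights are a long root and a short root, which are linearly independent. So $S$ rescales the two vectors independently, and there are finitely many orbits.
\end{proof}

\subsection{Proof of Theorem \ref{T:unipotent} for supersingular curves}

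Since $U$ is connected, every homomorphism $U\to C$ takes values in $C^\circ$. It is determined by its image in the adjoint group, because $U$ is unipotent. So we may assume that $C=G$ is simple and adjoint. Take $p^m>\dim\fg$, and let $X$ be the affine scheme $\Hom(U_m,G)$.

By Lemma \ref{L:stable}(1), every closed orbit in $X$ contains a stable unipotent bundle for a Levi subgroup $L$. Such a bundle is determined by the induced stable $L_\ad$-bundle. So $X$ has finitely many closed orbits.

Let $Y\subseteq X$ be an irreducible closed $G$-stable subvariety. Its invariant functions take finitely many values, so $Y$ is local. We must show that it has a dense orbit. Let $O=Gq$ be its closed orbit, with $q$ stable for a Levi subgroup $L$. The group $F=\Stab_G(q)^\circ_\red$ is reductive, because $O$ is affine \cite{Ric}. It has $S=Z_L$ as a maximal torus. Consider the $F$-module
\[
V=T_qX/T_qO.
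\]

\smallskip\noindent
\emph{Step 1: $\dim V_R=\dim\mathfrak f_R$ for every open ray $R$.}
The tangent space $T_qX$ is the space of cocycles $Z^1(U_m,\fg)$. A cocycle is a module map from the augmentation ideal $(x)\subset k[x]/(x^{p^m})$ to $\fg$. Since $x^{p^m-1}$ kills $\fg$, evaluation at $x$ gives an isomorphism $T_qX\cong\fg$ of $S$-modules.

The stabilizer of $q$ need not be smooth, so we compute $T_qO$ indirectly. Let $Z$ be a smooth affine $S$-variety with a fixed point $z$. Consider the points that flow to $z$ under every cocharacter positive on $R$. By \cite{BB}, they form a subvariety of dimension $\dim(T_zZ)_R$. A finite bijective equivariant morphism matches these subvarieties. Applying this to $G/\Stab_G(q)_\red\to O$ gives $\dim(T_qO)_R=\dim(\fg/\mathfrak f)_R$, and the claim follows.

\smallskip\noindent
\emph{Step 2: $V$ is visible.}
If $p=2$, Proposition \ref{P:visible} applies directly. Suppose $p$ is odd. The bundles $\End\cV_i$ of Lemma \ref{L:stable} are unipotent, so the $r_i$ are powers of $p$ by Lemma \ref{L:end}. Hence the order of $\deg q$ is a power of $p$. By Lemma \ref{L:stable}(3), there are three possibilities:
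\begin{itemize}
\item $L$ is a torus;
\item $G$ is of type $A$;
\item $G$ is of type $E_6$, and $L$ is of type $A_2\times A_2$.
\end{itemize}
The nonzero weights of $S$ on $\fg$ form, respectively, the root system of $G$, a system of type $A$, or a system of type $G_2$. In each case no ray contains two of them. The weights of $V$ and the roots of $F$ are among these weights. By Step 1, the nonzero weights of $V$ are therefore roots of $F$, and Proposition \ref{P:visible} applies.

\smallskip\noindent
\emph{Step 3: conclusion.}
Let $\mathfrak C\to O$ be the normal cone of $O$ in $Y$, and put $A=\Stab_G(q)_\red$. Since $O$ is smooth, the fibre $\mathfrak C_q$ is a closed subscheme of $T_qY/T_qO\subseteq V$. The map $G\times^A\mathfrak C_q\to\mathfrak C$ is a base change of $G/A\to O$, so it is an equivariant homeomorphism.

By Lemma \ref{L:cone}, the zero section is the only closed orbit in $\mathfrak C$. Thus every $A$-orbit in $\mathfrak C_q$ has $0$ in its closure. As $F$ has finite index in $A$, we get $\mathfrak C_q\subseteq\cN(V)$. By Step 2, $\mathfrak C$ has finitely many $G$-orbits. Lemma \ref{L:cone} now gives a dense orbit in $Y$. \qed

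\subsection{Proof of Corollary \ref{C:lusztig}}

(1) The cones of Theorem \ref{T:general} for $G/Z_G$ are closed and disjoint. So S-equivalent $G$-bundles induce $G/Z_G$-bundles in the same cone, which is finite by Theorem \ref{T:unipotent}. They also induce the same $G/[G,G]$-bundle. The map $G\to G/Z_G\times G/[G,G]$ has a finite central kernel $\mu$, and $\Hom(\Pi,\mu)=\Hom(X^*(\mu),J(k))$ is finite. The claim follows.

(2) By Theorems \ref{T:galois}(2) and \ref{T:unipotent}, $N_G(L)$ has finitely many orbits on the isolated $\bar L$-bundles in the image of $L_E^d$. The preimage of the orbit $N_G(L)/N$ of $\bar q$ is $N_G(L)\times^NY$. It is smooth, being a $(Z_L)_E$-torsor over the orbit. The open set $Y^\reg$ is dense in $Y$, because $Z_L$ has no zero weight on $\fg/\mathfrak l$. Now apply Theorem \ref{T:galois}(1).

(3) Let $P$ be a standard parabolic subgroup with Levi quotient $M$, and let $e\in\pi_1(M)$ have dominant $P$-regular slope. Let $\Bun_P^{e,\sst}$ be the preimage of $\underline M_E^e$ in $\Bun_P(E)$. By \cite[Theorem 2.3.3]{Sch}, these stacks map by finite universal homeomorphisms onto the pieces of a locally finite partition of $\Bun_G(E)$ into reduced locally closed substacks.

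By (F2), the bundle associated with $\fg/\mathfrak p$ is filtered by semistable bundles of negative slope. It has no sections, so these maps are unramified, and hence are isomorphisms. Likewise, the graded pieces of the nilradical give bundles with no $H^1$. So the smooth map $\Bun_P^{e,\sst}\to\underline M_E^e$ is bijective on geometric points. We pull back along it the partition of (2) for $M$. \qed

\medskip
The last step also shows that every $G$-bundle is induced from a semistable bundle for its Harder--Narasimhan Levi subgroup, which is unique up to isomorphism once its slope is taken dominant. Theorems \ref{T:jordan} and \ref{T:general} thus describe unstable bundles as well.

\section{Examples}

\begin{example}
Let $G=\GL_{2p}$ and $d=2$, and let $\cV$ be stable of rank $p$ and degree $1$. The bundle $\cV\oplus\cV$ has a closed orbit and stabilizer $\GL_2$. Its twist by the nontrivial unipotent bundle $\cU$ of rank $2$ is $\cV\otimes\cU$. This extension splits, because $H^1(E,\cO)\to H^1(E,\End\cV)$ is dual to the trace on $H^0(E,\End\cV)$, which is zero. So the nonsplit extension of $\cV$ by itself has no Jordan datum. This behaviour of vector bundles is classical; compare \cite{Oda}.
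\end{example}

\begin{example}\label{Ex:E6}
Let $p=3$, let $E$ be ordinary, and let $G$ be adjoint of type $E_6$. A line bundle of order $3$ gives a surjection $\Sigma\to\mu_3$. Composing with the cocharacter $\omega_1^\vee+\omega_6^\vee$, in Bourbaki's numbering, gives a semisimple bundle $s$ of degree $0$.

Its stabilizer $C$ has as identity component a Levi subgroup of type $D_4$. The point $(\omega_1^\vee+\omega_6^\vee)/3$ is the barycentre of the special vertices of the fundamental alcove. So $\pi_0(C)=\bZ/3$, acting by triality on $D_4$ and with finitely many fixed points on $Z_{C^\circ}$.

Consider the unipotent elements in one nonidentity component of $C$. Their classes correspond to the unipotent classes in the triality coset of the adjoint group of type $D_4$. They form an irreducible variety with five orbits, and the closed orbit has connected stabilizer $G_2$; see \cite[Chapter I]{Spa} and \cite{LLS}.

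By Theorems \ref{T:general} and \ref{T:unipotent}, we obtain an S-equivalence class of $G$-bundles with five elements. Its degree is nonzero by \S\ref{SS:tame}, and its closed point has $H=G_2$. But $G_2$ has six unipotent classes in characteristic $3$. So this S-equivalence class is not even in bijection with the set of points of $H_E^{\uni,0}/H$.
\end{example}

\end{document}
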